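# On the Support of Capacity-Achieving Distributions for Additive Noise Channels: A Short Proof by Exchanging Inputs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Consider the channel $Y=f(X)+N$ with noise density $p$ and an average input cost constraint. Fahs and Abou-Faycal showed that $\ln[1/p(f(x))]$ is a cut-off rate for the cost: faster growth forces the optimal input to be bounded, and slower growth forces it to be unbounded. We give a short, self-contained proof at full generality, including noise with non-monotone tails.

The proof rests on one inequality that compares an optimal input with any other input. Substituting a truncated input gives the first statement, and substituting an input with one extra mass point gives the second. Neither step uses the Karush-Kuhn-Tucker conditions, a derivative of the mutual information, or a limit under an integral sign. The accompanying discreteness theorems are recovered as well.

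## I. Introduction

The capacity of a continuous channel is seldom known in closed form, so one looks for structural information on the input that achieves it. A first question is whether this input uses arbitrarily large amplitudes. For the channel

$$Y=f(X)+N,\qquad \mathsf E\,\mathcal C(|X|)\le A, \tag{1}$$

Fahs and Abou-Faycal [1, Theorems 1 and 2] answered it by comparing the growth of the cost with the decay of the noise density. Their result extends that of Das [2] for linear channels under an average power constraint.

Earlier work bears on three aspects of the problem:

- *The optimality conditions:* Since Smith [3], the standard route has been to establish the Karush-Kuhn-Tucker (KKT) conditions and examine them at large inputs. It is followed in [1], and in [4], [5] for fading channels. In [1] it requires Lagrange duality over distributions and an appendix on the weak differentiability of mutual information. Versions for abstract channels are due to Kemperman [6] and, with costs, to Kostina and Verdú [7, Theorem 1]. The latter use the Donsker-Varadhan formula and the derivative of relative entropy along mixtures.

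- *The multiplier:* Abou-Faycal, Trott and Shamai [4] read the Lagrange multiplier as a slope of the capacity-cost function. It is positive because that function is unbounded, which is shown in [1], [4], [5] through Fano's inequality.

- *Discreteness:* Combining the KKT conditions with the identity theorem is again due to Smith [3]. Tchamkerten [8] and [1, Theorems 3 and 4] carry this over to wide classes of noise.

We show that the cut-off theorem does not need the KKT conditions. Our contributions are threefold:

1. We prove boundedness by moving the tail of the input to the origin. The cost saved is worth more than the entropy lost, so an optimal input has no tail.
2. We prove the converse from the same inequality, by inserting one mass point with an explicit positive weight. Two of the hypotheses of [1] turn out to be unnecessary here.
3. We deduce the two discreteness theorems of [1], without their connectedness hypothesis.

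The ingredients are classical. Bounding an entropy through an auxiliary output density goes back at least to Topsøe [9]. Perturbing by a rare symbol is familiar from proofs of the KKT conditions and from Verdú [10]. The slope argument is that of [4], with Fano's inequality replaced by a bound on a density. Our Lemma 1 has essentially the content of [1, Lemmas 1–4], and we reprove it without splitting the range of integration. What we believe to be new is the direct comparison that replaces the optimality conditions.

Section II fixes the model and Section III collects elementary bounds. Section IV proves the exchange inequality, from which Section V derives the four theorems. Section VI gives examples and Section VII concludes. The Appendix shows that optimal inputs exist, a fact that the proofs do not use.

## II. The channel model

Fix $A>0$, write $c(x)=\mathcal C(|x|)$, and let $p$ be the density of $N$. An *input* is a real random variable $X$ independent of $N$. Its output $Y=f(X)+N$ has density

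$$q(y)=\mathsf E\,p\big(y-f(X)\big).$$

For a second input $X'$ we write $Y'=f(X')+N$, with the same noise, and denote its density by $q'$.

An input is *optimal* if it maximizes $I(X;Y)$ subject to $\mathsf E\,c(X)\le A$. The support of an input is closed, so it is compact exactly when the input is almost surely (a.s.) bounded.

The monotone envelopes of $p$ are

$$T_{\rm l}(y)=\inf_{0\le t\le y}p(t),\qquad T_{\rm u}(y)=\sup_{t\ge y}p(t)\qquad (y\ge0).$$

For $y<0$ the infimum is over $y\le t\le 0$ and the supremum is over $t\le y$. We set

$$L=-\ln T_{\rm l},\qquad U=-\ln T_{\rm u},\qquad \Lambda=1+L .$$

Asymptotic notation refers to $|x|\to\infty$, and $g_1=\omega(g_2)$ means $g_2=o(g_1)$. We write $\mathsf E[Z;B]$ for $\mathsf E[Z\mathbf 1_B]$.

### A. Assumptions

The hypotheses, and their labels, are those of [1].

- *The function $f$:*
  - **C1.** $f$ is continuous.
  - **C2.** $|f(x)|$ is non-decreasing in $|x|$ and tends to infinity.
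- *The cost:*
  - **C3.** $\mathcal C:[0,\infty)\to\mathbb R$ is lower semi-continuous and non-decreasing, with $\mathcal C(0)=0$.
  - **C4.** $c(x)=\omega(\ln|f(x)|)$.
- *The noise:*
  - **C5.** $p$ is continuous and $0<p\le1$. As in [1], the bound $1$ is a normalization of the output scale.
  - **C6.** $\mathsf E\,\mathcal C_N(|N|)<\infty$ for some non-decreasing $\mathcal C_N(|x|)=\omega(\ln|x|)$. We use only the consequence $\mathsf E\ln(1+|N|)<\infty$.
- *The envelopes:*
  - **C7.** For some constant $\kappa_{\rm l}$, $L(v+w)\le\kappa_{\rm l}\,(L(v)+L(w))$ for all large $|v|$ and $|w|$.
  - **C8.** $\int T_{\rm u}(y)L(y)\,dy<\infty$.

In particular $c\ge0$, $c(x)\to\infty$, and $0<q\le1$ for every input. Also $L(y)\to\infty$ as $|y|\to\infty$, because $T_{\rm l}$ is integrable and monotone on each half-line.

## III. Preliminaries

### A. The output entropy

Let $g$ be a probability density with $0<g\le1$. From $\ln s\le s-1$ we get $-q\ln q\le-q\ln g+g-q$. Integrating gives Gibbs' inequality,

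$$h(Y)\le \mathsf E[-\ln g(Y)]. \tag{2}$$

The choice $g(y)=\frac12(1+|y|)^{-2}$ yields

$$0\le h(Y)\le\ln2+2\,\mathsf E\ln(1+|f(X)|)+2\,\mathsf E\ln(1+|N|). \tag{3}$$

By C1, C4 and C6, the right side is at most a constant times $1+\mathsf E\,c(X)$. A constant input shows that $h(N)$ is finite. Hence $I(X;Y)=h(Y)-h(N)$ for inputs of finite average cost, and the optimal inputs are those that maximize $h(Y)$ under the constraint.

### B. Bounds on the output density

**Lemma 1.** *Let $b\ge0$.*

*(a) There is a constant $K_b$ such that every input with $\Pr(|f(X)|\le b)\ge\frac12$ satisfies, for all real $y$ and $w$,*

$$-\ln q(y)\le K_b\Lambda(y),\qquad \mathsf E[-\ln q(w+N)]\le K_b\Lambda(w).$$

*(b) If $|f(X)|\le b$ a.s., then for each real $w$ we have $q(w+N)\le T_{\rm u}(w)$ with probability at least*

$$\delta_b=\min\{\Pr(N>b),\Pr(N<-b)\}>0.$$

*Proof.* (a) The function $\Lambda\ge1$ is locally bounded, so C7 gives a constant $\kappa$ with $\Lambda(2v)\le\kappa\Lambda(v)$ for all $v$. Moreover, $\Lambda$ is non-increasing on $(-\infty,0]$ and non-decreasing on $[0,\infty)$. Since $v+w$ lies between $2v$ and $2w$,

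$$\Lambda(v+w)\le\max\{\Lambda(2v),\Lambda(2w)\}\le\kappa\,\Lambda(v)\Lambda(w)\qquad\text{for all }v,w. \tag{4}$$

As $p\ge e^{-L}$,

$$-\ln q(y)\le\ln2+\sup_{|v|\le b}L(y+v)\le\kappa\max\{\Lambda(b),\Lambda(-b)\}\,\Lambda(y).$$

For the second bound, put $y=w+N$, apply (4) again, and enlarge the constant. It stays finite because $\mathsf E\,L(N)\le\int T_{\rm u}L<\infty$.

(b) If $w\ge0$ and $n>b$, then $w+n-f(X)\ge w$ a.s., so $q(w+n)\le T_{\rm u}(w)$. If $w<0$, use $n<-b$ instead. ∎

## IV. The exchange inequality

**Lemma 2.** *There is a $\nu>0$, depending only on the channel, the cost and $A$, with the following property. If $X$ is optimal and $X'$ is any input of finite average cost, then*

$$\nu\,\mathsf E\big[c(X)-c(X')\big]\le\mathsf E\big[\ln q'(Y')-\ln q'(Y)\big]. \tag{5}$$

*Proof.* For $a\ge0$, let $H(a)$ be the supremum of the output entropy over inputs of average cost at most $a$. It is finite by (3). It is concave, because mixing input laws mixes their average costs and output densities, and $-s\ln s$ is concave. Therefore $H$ has a supporting line at the interior point $A$:

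$$H(a)\le H(A)+\nu(a-A),\qquad a\ge0. \tag{6}$$

Next, $H$ is unbounded. Let $V$ be uniform between $f(0)$ and $f(m)$, and take as input the least $x\in[0,m]$ with $f(x)=V$. Its cost is at most $c(m)$, and its output density is at most $1/|f(m)-f(0)|$. Thus

$$H(c(m))\ge\ln|f(m)-f(0)|\to\infty\qquad(m\to\infty),$$

and (6) forces $\nu>0$.

Finally, apply $\mathsf E\,c(X)\le A$, then (6) with $a=\mathsf E\,c(X')$, then (2) with $g=q'$:

$$\nu\,\mathsf E[c(X)-c(X')]\le\nu(A-a)\le h(Y)-h(Y')\le\mathsf E[-\ln q'(Y)]-\mathsf E[-\ln q'(Y')].\qquad∎$$

The same density $q'$ appears in both logarithms of (5). Consequently, *both integrands vanish on the event $X'=X$*, and only the part of the input that is changed has to be estimated.

## V. Main results

**Theorem 1.** *If $c(x)=\omega\big(\ln[1/T_{\rm l}(f(x))]\big)$, then every optimal input of channel (1) has compact support.*

*Proof.* Let $X$ be optimal. Fix $r>0$ with $c(r)\ge2A$, and let $b=\max_{|x|\le r}|f(x)|$. By Markov's inequality, $\Pr(|X|\le r)\ge\frac12$. By hypothesis, and since $c\to\infty$, there is an $R\ge r$ such that

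$$K_b\,\Lambda(f(x))\le\tfrac{\nu}{2}\,c(x)\qquad\text{for }|x|>R.$$

Take $X'=X\,\mathbf 1_{\{|X|\le R\}}$, to which Lemma 1(a) applies. On the event $|X|>R$ we have $c(X')=0$ and $\ln q'(Y')\le0$. Inequality (5), followed by Lemma 1(a) conditionally on $X$, gives

$$\nu\,\mathsf E\big[c(X);|X|>R\big]\le\mathsf E\big[-\ln q'(f(X)+N);|X|>R\big]\le\tfrac{\nu}{2}\,\mathsf E\big[c(X);|X|>R\big].$$

The left side is finite and non-negative, so it is zero. Since $c(x)\ge2A$ for $|x|>R$, we conclude that $|X|\le R$ a.s. ∎

*Note.* The same radius $R$ serves for all optimal inputs. Condition C8 was used only through $\mathsf E\,L(N)<\infty$.

### A. The converse

**Theorem 2.** *If $c(x)=o\big(\ln[1/T_{\rm u}(f(x))]\big)$, then every optimal input of channel (1) has unbounded support.*

*Proof.* Let $X$ be optimal and put $\gamma=h(Y)-\nu\,\mathsf E\,c(X)$. Fix $x\in\mathbb R$ and $t\in(0,1)$, and write $w=f(x)$. Let $X'=x$ on an event of probability $t$ independent of $(X,N)$, and let $X'=X$ otherwise. Then $q'=(1-t)q+t\,p(\cdot-w)$, so

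$$(1-t)q\le q'\le q+t.$$

After division by $t$, inequality (5) reads

$$\nu\,\mathsf E\,c(X)-\nu c(x)\le\mathsf E\ln q'(w+N)-\mathsf E\ln q'(Y).$$

Using $q'\ge(1-t)q$ in the last term, we obtain

$$\mathsf E[-\ln q'(w+N)]\le\nu c(x)+\gamma-\ln(1-t). \tag{7}$$

Now suppose that $X$ is bounded, so that $|f(X)|\le b$ a.s. for some $b$. Choose $t=\frac12T_{\rm u}(w)\le\frac12$. By Lemma 1(b), $q'(w+N)\le2T_{\rm u}(w)$ with probability at least $\delta_b$. Since $-\ln q'\ge0$ everywhere, the left side of (7) is at least $\delta_bU(w)-\ln2$. Hence

$$\delta_b\,U(f(x))\le\nu c(x)+\gamma+2\ln2\qquad\text{for all }x.$$

As $c\to\infty$, this contradicts $c(x)=o\big(U(f(x))\big)$. ∎

*Note.* Neither C7 nor C8 was used. It is also enough that $U(f(x))/c(x)\to\infty$ along one sequence with $|x|\to\infty$.

### B. Discreteness

The cut-off theorem is now proved. For completeness we derive the other two general theorems of [1], by Smith's analyticity argument [3].

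As in [1], we assume in this subsection that $p$ extends analytically to a strip $\mathcal S_\eta=\{z:|\Im z|<\eta\}$ and satisfies the strengthened form of C8, namely $\int\widetilde T L<\infty$. Here $\widetilde T(y)$ is the supremum of $|p(\zeta)|$ over $\zeta\in\mathcal S_\eta$ with $\Re\zeta\ge y$ when $y\ge0$, and with $\Re\zeta\le y$ when $y<0$.

Let $\mathcal I$ be an unbounded closed interval. "Analytic on $\mathcal I$" includes the endpoint, if there is one. We call $X$ *finite on $\mathcal I$* if its law, restricted to $\mathcal I$, consists of finitely many mass points.

**Lemma 3.** *For every input, $i(w)=\mathsf E[-\ln q(w+N)]$ is analytic on $\mathbb R$. If the input is optimal, then*

$$i(f(X))=\nu c(X)+\gamma\qquad\text{a.s.} \tag{8}$$

*Proof.* Consider $i(z)=-\int p(y-z)\ln q(y)\,dy$ for $z$ in a compact subset of $\mathcal S_\eta$, on which $|\Re z|\le m$, say. Every input satisfies the hypothesis of Lemma 1(a) for some $b$. By that lemma and (4), the modulus of the integrand is at most a constant times $(\widetilde T\Lambda)(y-m)$ for $y>m$, and a constant times $(\widetilde T\Lambda)(y+m)$ for $y<-m$.

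These bounds are integrable near infinity, since $L\to\infty$. On bounded sets of $y$ the integrand is uniformly bounded. It therefore has an integrable majorant independent of $z$. Dominated convergence, together with the theorems of Fubini and Morera, shows that $i$ is analytic.

Inequality (7) holds for every optimal input. Letting $t\to0$ and applying Fatou's lemma gives $i(f(x))\le\nu c(x)+\gamma$ for all $x$. At $x=X$ both sides have expectation $h(Y)$, which proves (8). ∎

**Theorem 3.** *Suppose that $c(x)=\omega\big(\ln[1/T_{\rm l}(f(x))]\big)$ and that the restrictions of $f$ and $c$ to $\mathcal I$ are analytic on $\mathcal I$. Then every optimal input has compact support and is finite on $\mathcal I$.*

*Proof.* Compactness is Theorem 1. The function $\nu c(x)+\gamma-i(f(x))$ is analytic on $\mathcal I$, and it is positive for large $|x|$ by Lemma 1(a). By the identity theorem it has finitely many zeros in $\mathcal I$. Now apply (8). ∎

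**Theorem 4.** *Replace the cost constraint by the constraint $X\in\mathcal X$, where $\mathcal X$ is compact, and let $X$ be optimal. Then $f(X)$ a.s. lies in a finite set. If $f$ agrees on $\mathcal X\cap\mathcal I$ with a non-constant function analytic on $\mathcal I$, then $X$ is finite on $\mathcal I$.*

*Proof.* Every $\mathcal X$-valued input $X'$ satisfies $h(Y')\le h(Y)$, and $h(Y)$ is finite by (3). By (2), inequality (5) then holds for such inputs with $\nu=0$. The derivations of (7) and (8), restricted to $x\in\mathcal X$, give $i(f(X))=h(Y)$ a.s.

By C8 and $L\to\infty$, the monotone tails of $T_{\rm u}$ are integrable, so $U\to\infty$. Lemma 1(b), with $b=\max_{\mathcal X}|f|$, gives $i(w)\ge\delta_bU(w)\to\infty$ as $|w|\to\infty$. The analytic function $i$ therefore takes the value $h(Y)$ at only finitely many points, which proves the first claim.

The second claim follows because a non-constant analytic function takes each value finitely often on the compact set $\mathcal X\cap\mathcal I$. ∎

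*Note.* Non-constancy is implicit in [1, Theorem 4], whose statement refers to the inverse of the extension of $f$ and whose proof uses its growth along $\mathcal I$. It cannot be omitted: if $f$ is constant on $\mathcal X$, every input is optimal.

## VI. Applications of the theorems

We illustrate the statements on two families of noise, scaled so that $p\le1$. In both, $f$ and $c$ satisfy C1–C4.

### A. Gaussian and generalized Gaussian noise

Let $p(y)\propto e^{-|y/\sigma|^a}$ with $a>0$.

*Checking the conditions:* Here $T_{\rm l}=T_{\rm u}=p$, so $L(y)=U(y)=|y/\sigma|^a+\text{const}$. Condition C7 follows from $|v+w|^a\le2^a(|v|^a+|w|^a)$. Conditions C6 and C8 hold because all moments are finite. Optimal inputs are therefore bounded if $c=\omega(|f|^a)$ and unbounded if $c=o(|f|^a)$.

*Previous work:* Both conclusions appear in [1, Section VI]. The note after Theorem 2 extends the second to all costs with $\liminf c(x)/|f(x)|^a=0$.

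### B. Polynomially-tailed noise

Let $p$ be positive and continuous, with $p(y)=\Theta(|y|^{-1-\alpha})$ for some $\alpha>0$.

*Checking the conditions:* Both envelopes are $\Theta(|y|^{-1-\alpha})$, and $L(y)=(1+\alpha)\ln(1+|y|)+O(1)$. Conditions C6–C8 follow. The hypothesis of Theorem 1 reduces to C4, so every optimal input is bounded.

*Previous work:* This conclusion also appears in [1, Section VI], where it is applied to alpha-stable noise.

## VII. Conclusion

Both halves of the cut-off theorem are instances of inequality (5), which combines a supporting line of a concave function of one variable with Gibbs' inequality. Removing the tail of an optimal input shows that a fast-growing cost confines it to a bounded set. Adding one distant mass point shows that a slowly growing cost does not. A pointwise optimality condition enters only for discreteness, where it follows from (5) by Fatou's lemma.

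## Appendix: Existence of an optimal input

In [1], existence is quoted from [11]. We include a proof along the same lines, by compactness and control of the entropy tails.

Take inputs $X_n$ with $\mathsf E\,c(X_n)\le A$ and $h(Y_n)\to H(A)$. Since $c\to\infty$, their laws are tight, and we may assume that $X_n$ converges in law to some $X$. Since $c$ is non-negative and lower semi-continuous, $\mathsf E\,c(X)\le A$.

By C1 and C5, $q_n\to q$ pointwise. For each $M>0$, bounded convergence then gives

$$\int_{|y|\le M}-q_n\ln q_n\,dy\ \longrightarrow\ \int_{|y|\le M}-q\ln q\,dy\ \le\ h(Y).$$

With $g(y)=\frac12(1+|y|)^{-2}$, the pointwise inequality preceding (2) gives

$$\int_{|y|>M}-q_n\ln q_n\,dy\le\mathsf E\big[-\ln g(Y_n);|Y_n|>M\big]+\frac1{1+M}. \tag{9}$$

Now

$$0\le-\ln g(Y_n)\le\ln2+2\ln(1+|f(X_n)|)+2\ln(1+|N|),$$

and these variables are uniformly integrable by C4, C6 and the cost constraint. The right side of (9) therefore tends to zero as $M\to\infty$, uniformly in $n$. Hence $H(A)\le h(Y)$, and $X$ is optimal. The same argument applies under the compact alphabet constraint of Theorem 4. ∎
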